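\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Picard Groups of Quantum Tori and Twisted Group Algebras}
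\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=k^{\alpha}G$ be a twisted group algebra of a locally indicable group over a field. We prove that if $A$ embeds in a division ring, then $\Pic(A)=\Out(A)$, and that two such algebras are Morita equivalent only if they are isomorphic. This applies to every quantum torus, with no restriction on the rank, the field or the parameters. It also applies to all twisted group algebras of bi-orderable groups and, in characteristic zero, to the group algebras of all locally indicable groups. The results extend to coefficient rings such as $\Z$ and $\Z[q^{\pm1}]$. For quantum tori over a field, and more generally when $G$ is poly-$\Z$, we show that the derived Picard group of $A$ is $\Out(A)\times\Z$.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field, $G$ a group and $\alpha\in Z^2(G,k^*)$ a normalized cocycle. The twisted group algebra $A=k^\alpha G$ has a basis $\{\bar g\}_{g\in G}$ with multiplication $\bar g\,\bar h=\alpha(g,h)\,\overline{gh}$. For $G=\Z^n$ one obtains the \emph{quantum tori}
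$$
A_{\bq}:=k\langle X_1^{\pm1},\dots,X_n^{\pm1}\rangle/(X_iX_j-q_{ij}X_jX_i)\ ,\qquad q_{ii}=q_{ij}q_{ji}=1\ .
$$
When $n=2$ and $q_{12}=q$, we write $A_q$. Our standing assumption is that $G$ is \emph{locally indicable}:
\begin{equation}\label{li}
\text{every nontrivial f.~g. subgroup of } G \text{ maps onto } \Z\ .
\end{equation}
When $A$ embeds in a division ring, as every quantum torus does, we will $(a)$ recognize the free module of rank one by its endomorphism ring, $(b)$ compute the Picard group $\Pic(A)$, and $(c)$ decide when two such algebras are Morita equivalent. For poly-$\Z$ groups we will also solve the derived versions of $(b)$ and $(c)$.

These questions have been answered before in special cases. The model for $(b)$ is the theorem of Berest, Ramadoss and Tang \cite[Theorem~3]{BRT}: if $k=\CC$ and $q$ is not a root of unity, then
\begin{equation}\label{brt}
\Pic(A_q)=\Out(A_q)\cong(\CC^*/q^{\Z})^2\rtimes\SL_2(\Z)\ .
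\end{equation}
This is a multiplicative counterpart of Stafford's theorem on the Weyl algebra \cite{St}, and its proof rests on the Calogero-Moser description of the ideals of $A_q$. The strongest extension known to us is due to Tikaradze \cite[Section~6]{T}. By reduction modulo large primes, he obtained $\Pic=\Out$ for tensor products of two-dimensional tori, again over $\CC$ and away from roots of unity. Question $(c)$ was settled for the algebras in \eqref{brt} in \cite{RS} and \cite[Theorem~4]{BRT}, and was studied by Artamonov \cite{A} for parameters in general position.

We go beyond these results in three directions. First, we prove that $\Pic(A_\bq)=\Out(A_\bq)$ for \emph{all} $n$, $k$ and $\bq$ (Corollary~\ref{tori}). The torus need not be simple, finite over its center, or a tensor product of smaller tori.

Second, $G$ need not be abelian, nor $A$ Noetherian, and $k$ may be any completely integrally closed domain. The general computation of $\Pic(A)$ (Theorem~\ref{Pic}) and the accompanying Morita classification (Theorem~\ref{Mor}) are our main results. They give, for example,
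$$
\Pic(\Z G)\cong\Hom(G,\{\pm1\})\rtimes\Out(G)
$$
for every locally indicable group $G$.

Third, for quantum tori over a field, passing to derived categories adds nothing except the shift. We show that $\DPic(A_\bq)=\Out(A_\bq)\times\Z$ and that derived equivalent tori are isomorphic, and the same holds for all poly-$\Z$ groups (Theorem~\ref{Der}).

The idea of detecting free modules through the units of their endomorphism rings is taken from \cite{BRT}. No classification of ideals is available in our setting, and we use gradings in its place. The units force a projective module to be graded by a homomorphism to $\Z$, and an argument on supports in the manner of Higman \cite{H} then shows that the module is free.

Section~\ref{S2} states our answer to $(a)$. From it we deduce the Picard group in Section~\ref{S3}, and the Morita and derived classifications in Section~\ref{S4}. Its proof occupies Section~\ref{S5}, which does not depend on Sections~\ref{S3} and~\ref{S4}. The Appendix contains a table of examples.

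\section{Projective Modules and Their Units}\label{S2}

From now on $k$ is a commutative domain which is \emph{completely integrally closed}. This means that an element $t$ of its fraction field lies in $k$ whenever there is $c\neq0$ with $ct^i\in k$ for all $i\ge0$. Fields, unique factorization domains and Noetherian normal domains have this property. Algebra maps and equivalences are $k$-linear, and bimodules are symmetric over $k$.

Let $A=k^\alpha G$ with $G$ satisfying \eqref{li}. By Higman's theorem, $A$ is a domain and its units are the elements $c\,\bar g$ with $c\in k^*$, $g\in G$ (see \cite{H} and \cite[Chapter~13]{P}; the proof involves only supports and is unaffected by $\alpha$). The algebra $A$ is known to embed in a division ring in each of the following cases:
\begin{enumerate}
\item[(E1)] $G$ is bi-orderable, by the Malcev-Neumann construction;
\item[(E2)] $G$ is amenable, because $A$ is then an Ore domain by Tamari's argument;
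\item[(E3)] $k$ has characteristic zero and $\alpha=1$, by a theorem of Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL}.
\end{enumerate}
For (E1) and (E2) in the twisted setting, see \cite[Section~2]{K}. Quantum tori fall under both.

\begin{theorem}\label{MTh}
Let $G$ be locally indicable, and let $M\ne0$ be a f.~g. projective right module over $A=k^\alpha G$. Suppose that $\End_A(M)$ embeds in a division ring and is spanned over $k$ by its units. Then $M\cong I\otimes_kA$ for an invertible ideal $I$ of $k$. In particular, $M\cong A$ if $k$ is a field.
\end{theorem}

\begin{remark}
None of the hypotheses can simply be omitted. The endomorphism ring of $A^2$ is spanned by units but is not a domain. For the algebra $A_q$ in \eqref{brt}, the endomorphism ring of a noncyclic ideal lies in a division ring, but its only units are scalars \cite[Theorem~2]{BRT}. The trivial module of $\CC[\Z/2]$ shows that some condition on $G$ is needed. Finally, for $k=\CC[u^2,u^3]$ there are invertible $k[\Z]$-modules which are not extended from $k$.
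\end{remark}

We postpone the proof to Section~\ref{S5} and turn to the consequences.

\section{The Picard Group of $k^\alpha G$}\label{S3}

The group $\Pic(A)$ consists of the isomorphism classes of invertible $A$-bimodules. Twisting the regular bimodule by an automorphism $\sigma$ gives an invertible bimodule $A_\sigma$. By \cite[Theorem~1]{F}, this identifies $\Out(A)$ with the subgroup of $\Pic(A)$ formed by the bimodules that are free of rank one on the right.

The group $\Out(A)$ is easy to describe; for quantum tori, compare \cite{N}. Let $\Out(G)_\alpha$ be the stabilizer in $\Out(G)$ of the class $[\alpha]\in H^2(G,k^*)$. Let $\Lambda\subseteq\Hom(G,k^*)$ be the group of characters $g\mapsto\bar z\,\bar g\,\bar z^{-1}\bar g^{-1}$, where $z$ runs over the center of $G$.

\begin{lemma}\label{Aut}
There is an exact sequence
\begin{equation}\label{out}
1\to\Hom(G,k^*)/\Lambda\to\Out(A)\to\Out(G)_\alpha\to1\ .
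\end{equation}
If $\alpha=1$, then $\Lambda=1$ and the sequence splits.
\end{lemma}

\begin{proof}
An automorphism of $A$ permutes the units. It therefore has the form $\bar g\mapsto\mu(g)\,\overline{\phi(g)}$ with $\phi\in\Aut(G)$ and $\mu(g)\in k^*$. Such a formula defines an automorphism exactly when $\alpha/\phi^*\alpha$ is the coboundary of $\mu$. Thus $\phi$ occurs if and only if it fixes $[\alpha]$, and the automorphisms with $\phi=1$ are given by the characters $\mu$. Conjugation by $\bar z$ induces conjugation by $z$ on $G$, so the inner automorphisms with $\phi=1$ form the group $\Lambda$. This gives \eqref{out}. For $\alpha=1$, the choice $\mu=1$ is a splitting.
\end{proof}

\begin{theorem}\label{Pic}
Let $G$ be locally indicable, and suppose that $A=k^\alpha G$ embeds in a division ring. Then $(I,\sigma)\mapsto I\otimes_kA_\sigma$ induces an isomorphism
$$
\Pic(k)\times\Out(A)\ \cong\ \Pic(A)\ .
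$$
In particular, $\Pic(A)=\Out(A)$ if $k$ is a field or a unique factorization domain.
\end{theorem}

\begin{proof}
The map is a homomorphism because bimodules are symmetric over $k$. An invertible bimodule $M$ is f.~g. projective on the right, with endomorphism algebra $A$. By Theorem~\ref{MTh}, $I^{-1}\otimes_kM$ is free of rank one on the right for some $I$, and hence is some $A_\sigma$. This proves surjectivity.

Suppose that $I\otimes_kA_\sigma\cong A$, with $I\subseteq k$. Then $IA=aA$ for some $a\in A$. Since $a$ divides a nonzero scalar, it becomes a unit over the fraction field of $k$. So $a=c\,\bar g$ with $c\in k$, and $I=ck$. It follows that $A_\sigma\cong A$, so $\sigma$ is inner.
\end{proof}

For a quantum torus, the class $[\alpha]$ amounts to the alternating bicharacter $\lambda(a,b)=\prod q_{ij}^{a_ib_j}$ on $\Z^n$, and $\Lambda\subseteq(k^*)^n$ is generated by the rows of $\bq$. Let $\GL_n(\Z)_\bq$ denote the stabilizer of $\lambda$.

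\begin{corollary}\label{tori}
For any field $k$, any $n$ and any $\bq$, we have $\Pic(A_\bq)=\Out(A_\bq)$, and there is an exact sequence
$$
1\to(k^*)^n/\Lambda\to\Pic(A_\bq)\to\GL_n(\Z)_\bq\to1\ .
$$
\end{corollary}

For $n=2$, Neeb \cite{N} showed that $\Aut(A_q)\to\GL_2(\Z)_\bq$ splits over every field. Hence formula \eqref{brt} holds over every field whenever $q^2\ne1$. For $q^2=1$ it holds with $\GL_2(\Z)$ in place of $\SL_2(\Z)$.

Combining Theorem~\ref{Pic} with (E3), we also get

\begin{corollary}\label{char0}
If $k$ has characteristic zero, then for every locally indicable group $G$,
$$
\Pic(kG)\cong\Pic(k)\times\bigl(\Hom(G,k^*)\rtimes\Out(G)\bigr)\ .
$$
\end{corollary}

\begin{remark}
It is expected that $k^\alpha G$ embeds in a division ring for every locally indicable $G$; see \cite{FGS} for recent work on this problem. We have not been able to prove Theorem~\ref{Pic} without the embedding. It enters the argument only through Proposition~\ref{deg} below.
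\end{remark}

\section{Morita and derived classification}\label{S4}

We treat Morita equivalences first and then reduce derived equivalences to them.

\begin{theorem}\label{Mor}
Let $G$ be locally indicable, and let $H$ be any group such that $B=k^\beta H$ embeds in a division ring. The following are equivalent:

$(1)$ $A=k^\alpha G$ and $B$ are Morita equivalent;

$(2)$ $A$ and $B$ are isomorphic;

$(3)$ there is an isomorphism $\phi:H\to G$ with $\phi^*[\alpha]=[\beta]$.
\end{theorem}

\begin{proof}
If $(1)$ holds, then $B\cong\End_A(M)$ for a f.~g. projective module $M$. Theorem~\ref{MTh} gives $B\cong\End_A(I\otimes_kA)\cong A$. An isomorphism $B\to A$ sends each $\bar h$ to a unit $\mu(h)\,\overline{\phi(h)}$. Here $\phi$ is a homomorphism with $\phi^*[\alpha]=[\beta]$, and it is bijective because a basis goes to a basis. Thus $(2)$ implies $(3)$. The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear.
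\end{proof}

In the rest of this section, $k$ is a field and the groups $G$, $H$ are \emph{poly-$\Z$}, that is, they have finite subnormal series with infinite cyclic factors. Such groups are locally indicable. The algebras $A=k^\alpha G$ and $B=k^\beta H$ are iterated skew Laurent extensions of $k$, hence Noetherian domains. The same is true of the group ring $D[G]$ over any division ring $D$. Ranks of modules and matrices over these rings are taken over their Ore quotient fields.

A bounded complex $T$ of $B$-$A$-bimodules is a \emph{two-sided tilting complex} if there is a bounded complex $T'$ of $A$-$B$-bimodules with $T\Lo_AT'\cong B$ and $T'\Lo_BT\cong A$ in the derived categories of bimodules. We use the following facts from \cite{R,Y}. Such a $T$ exists if and only if $A$ and $B$ are derived equivalent. It is perfect on each side, and $T'\cong\RHom_A(T,A)$. For $B=A$, the isomorphism classes of these complexes form the derived Picard group $\DPic(A)$.

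\begin{theorem}\label{Der}
Let $k$ be a field and let $G$, $H$ be poly-$\Z$. Every two-sided tilting complex of $B$-$A$-bimodules is isomorphic to a shift of the bimodule defined by an algebra isomorphism $B\to A$. Consequently, $A$ and $B$ are derived equivalent only if they are isomorphic, and
$$
\DPic(A)\cong\Out(A)\times\Z\ .
$$
\end{theorem}

For Azumaya algebras, which include quantum tori at roots of unity, the reduction of derived equivalences to Morita equivalences is known (see \cite{WZ}). Our proof makes no use of the center. It needs two lemmas, the first of which goes back to Strebel \cite{Str}.

\begin{lemma}\label{aug}
The augmentation $D[G]\to D$ does not increase the rank of any matrix.
\end{lemma}

\begin{proof}
It suffices to show that a map $f$ of free $D[G]$-modules, of arbitrary rank, is injective if $f\otimes_{D[G]}D$ is. We use induction on the length of the series. Let $G_0$ be its first proper term, with $G/G_0=\langle t\rangle$. Then $f_0=f\otimes_{D[G_0]}D$ is a map of free $D[t^{\pm1}]$-modules which is injective modulo $t-1$. A nonzero element of its kernel could be divided by $t-1$ until it became nonzero modulo $t-1$, so $f_0$ is injective. The induction hypothesis for $G_0$ now shows that $f$ is injective.
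\end{proof}

Let $P$ be a perfect complex of right $A$-modules. Let $D$ be a division $k$-algebra, and let $V$ be a bounded complex of $A$-$D$-bimodules whose cohomology is finite-dimensional over $D$. Put
$$
b(P):=\sum_i\rk_AH^i(P)\,z^i\ ,\qquad h(V):=\sum_i\dim_DH^i(V)\,z^i\ .
$$
We compare Laurent polynomials in $z$ coefficientwise. The next lemma uses the familiar device of a diagonal action, which is applied to rank functions in \cite{J}.

\begin{lemma}\label{Kun}
The cohomology of $P\Lo_AV$ is finite-dimensional over $D$, and $h(P\Lo_AV)\ge b(P)\,h(V)$.
\end{lemma}

\begin{proof}
We may assume that $P$ is a bounded complex of f.~g. projectives. Make $C:=P\otimes_kV$ a complex of right $D[G]$-modules by
$$
(p\otimes v)\cdot dg:=p\,\bar g\otimes\bar g^{-1}v\,d\ .
$$
For any $A$-$D$-bimodule $W$, this action makes $A\otimes_kW$ isomorphic to the free module $W\otimes_DD[G]$. Thus $C$ is a bounded complex of projectives, and $C\otimes_{D[G]}D=P\otimes_AV$. By the K\"unneth formula, $H^*(C)=H^*(P)\otimes_kH^*(V)$. Each $H^i(P)$ is a quotient of a f.~g. free module and contains a free module of rank $\rk_AH^i(P)$. So the modules $H^i(C)$ are finitely generated, and $\sum_i\rk H^i(C)\,z^i\ge b(P)\,h(V)$.

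Since $D[G]$ is Noetherian, $C$ is homotopy equivalent to a bounded above complex of f.~g. free modules. Applying Lemma~\ref{aug} to its differentials, we get $\rk H^i(C)\le\dim_DH^i(C\otimes_{D[G]}D)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Der}]
For every $V$ as above, Lemma~\ref{Kun} gives
\begin{equation}\label{chain}
h(V)=h(T'\Lo_BT\Lo_AV)\ \ge\ b(T')\,h(T\Lo_AV)\ \ge\ b(T')\,b(T)\,h(V)\ .
\end{equation}
First take $V=D$ to be the quotient field of $A$. Then $h(V)=1$, and $b(T)=h(T\Lo_AV)$ is nonzero because $T$ is invertible. Likewise $b(T')\neq0$. Hence $b(T')\,b(T)=1$, and after a shift we have $b(T)=b(T')=1$. Now \eqref{chain} shows that
\begin{equation}\label{heq}
h(T\Lo_AV)=h(V)\quad\text{for all } D \text{ and } V\ .
\end{equation}

Let $Y=H^j(T)$ be the top nonzero cohomology of $T$. It is finitely generated on both sides, so it has a simple quotient bimodule $\bar Y$. The annihilator $\mathfrak p$ of $\bar Y$ in $A$ is prime. Let $S\cong\mathbb M_r(D)$ be the Goldie quotient ring of $A/\mathfrak p$. If $\bar Y\otimes_AS$ were zero, a single regular element of $A/\mathfrak p$ would kill a finite set of generators of $\bar Y$ over $B$. It would then kill $\bar Y$, which is impossible. So for the simple $S$-module $V=D^r$ we have $H^j(T\Lo_AV)=Y\otimes_AV\neq0$, and \eqref{heq} forces $j=0$. By symmetry, $T'$ has no cohomology in positive degrees either.

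Represent $T$ over $A$ by a complex $P^{-l}\to\dots\to P^0$ of f.~g. projectives, with $l$ minimal. If $l>0$, the vanishing of $H^l(T')=H^l(\Hom_A(P,A))$ means that $P^{-l}\to P^{-l+1}$ is split injective, contrary to minimality. So $T\cong H^0(T)$, and this bimodule is projective on the right. The same holds for $T'$. Thus $H^0(T)$ is an invertible bimodule, and it is free of rank one over $A$ by Theorem~\ref{MTh}.
\end{proof}

\section{Gradings and the Proof of Theorem~\ref{MTh}}\label{S5}

Let $R=\bigoplus_{i\in\Z}R_i$ be a graded $k$-algebra which is a domain. For $0\ne a\in R$, write $d^+(a)$ and $d^-(a)$ for the highest and lowest degrees occurring in $a$. Write $a_+$ for the component of highest degree, and call $w(a):=d^+(a)-d^-(a)$ the \emph{width} of $a$. The functions $d^\pm$ and $w$ are additive on products, and $(ab)_+=a_+b_+$.

Every homomorphism $G\to\Z$ makes $A$ such a graded algebra. For $a\in A$, let $\ell(a)$ be the number of elements in $\supp(a)\subseteq G$. For a subgroup $L\subseteq G$, put $A_L:=k^\alpha L$, and let $\pi_L:A\to A_L$ be the map which discards the terms outside $L$. It is a map of $A_L$-bimodules.

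\subsection{Cancellation}
We say that a domain $R$ \emph{has cancellation} if, for every two-sided ideal $J\ne0$ and all $c,c'\in R$ with $c\neq0$,
$$
Jc'\subseteq Jc\quad\Longrightarrow\quad c'\in Rc\ .
$$
This is a form of the maximal order condition which makes sense without a ring of fractions. For group algebras of polycyclic groups, that condition is studied in \cite{B}.

\begin{lemma}\label{canc}
If $G$ is locally indicable, then $A=k^\alpha G$ has cancellation.
\end{lemma}

\begin{proof}
We use lexicographic induction on $(\ell(c),\ell(c'))$, for all $G$, $\alpha$ and $J$ at once. We may assume $c'\neq0$. Replacing $(c,c')$ by $(c\,\bar g,\ \bar h\,c'\bar g)$ changes neither the hypothesis nor the conclusion, so we may assume that both supports contain $1$. Let $L$ be the subgroup they generate. Then $\pi_L(J)$ is a nonzero ideal of $A_L$, and $\pi_L(J)\,c'\subseteq\pi_L(J)\,c$. So we may also assume $G=L$.

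If $G=1$, then $J\,(c'/c)^i\subseteq J\subseteq k$ for all $i\ge0$, and $c'/c\in k$ by our assumption on $k$. Otherwise, grade $A$ by an epimorphism $G\to\Z$. Then $c$ and $c'$ are not both homogeneous. The elements $j_+$ with $0\ne j\in J$ span a nonzero two-sided ideal $J_+$, and for $b\neq0$ we have
\begin{equation}\label{top}
Jb\subseteq Jc\quad\Longrightarrow\quad J_+b_+\subseteq J_+c_+\ .
\end{equation}

Suppose that $c$ is homogeneous. Then $\ell(c'_+)<\ell(c')$, so $c'_+\in Ac$ by \eqref{top} and induction. Hence $J(c'-c'_+)\subseteq Jc$, and induction gives $c'-c'_+\in Ac$ as well.

Suppose that $c$ is not homogeneous and that $c'\notin Ac$. Choose $b\in c'+Ac$ of minimal width; then $Jb\subseteq Jc$. Take $0\neq j\in J$ of minimal width and write $jb=j'c$ with $j'\in J$. Comparing widths gives $w(b)\ge w(c)$. Since $\ell(c_+)<\ell(c)$, induction and \eqref{top} give $b_+=ac_+$, where $a$ is necessarily homogeneous. Then $b-ac$ has smaller width than $b$, a contradiction.
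\end{proof}

\subsection{Degrees on a projective module}
Let $M\neq0$ be a f.~g. projective right module over a graded domain $R$. Put $N:=\Hom_R(M,R)$ and $E:=\End_R(M)$, and assume that $E$ embeds in a division ring $D$. We regard the elements of $R$, $M$, $N$ and $E$ as maps between the modules $R$ and $M$, and write composition as multiplication. Thus $yx\in R$ and $xy\in E$ for $x\in M$, $y\in N$. Fix a dual basis:
\begin{equation}\label{db}
x_1y_1+\dots+x_ry_r=1\in E\ ,\qquad x_i\in M,\ y_i\in N\ .
\end{equation}

\emph{Every product of composable nonzero elements is nonzero.} Indeed, let $a\in R$, $x\in M$, $y\in N$ and $e\in E$ be nonzero. Since $M$ and $N$ embed in free modules, $xa$, $ay$ and $xy$ are nonzero. Since $E$ is a domain, so are $(xy)^2$, $e(xy)$ and $(xy)e$, and therefore $yx$, $ex$ and $ye$. This argument does not use the grading.

\begin{proposition}\label{deg}
The functions $d^\pm$ on $R$ extend to integer-valued functions on the nonzero elements of $M$, $N$ and $E$, in such a way that

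$(1)$ $d^-(p)\le d^+(p)$;

$(2)$ $d^+(p\pm p')\le\max\{d^+(p),d^+(p')\}$ and $d^-(p\pm p')\ge\min\{d^-(p),d^-(p')\}$, where we set $d^\pm(0)=\mp\infty$;

$(3)$ $d^\pm(pp')=d^\pm(p)+d^\pm(p')$ whenever $pp'$ is defined.
\end{proposition}

\begin{proof}
Consider the $R$-$D$-bimodule $V:=N\otimes_ED$. Since $M\otimes_RN=E$, we have $M\otimes_RV=D$. The functor $-\otimes_RV$ kills no nonzero element of $E$. It therefore kills no nonzero element of $R$, $M$ or $N$, since each of these has a nonzero multiple in $E$.

Let $s$ be a central variable. Make $\hat V:=V[s^{\pm1}]$ an $R$-$D[s^{\pm1}]$-bimodule by letting $a\in R_i$ act as $as^i$. The module $M\otimes_R\hat V$ is a direct summand of $\hat V^r$, so it is free over the principal ideal domain $D[s^{\pm1}]$. Its reduction modulo $s-1$ is $D$, so it has rank one. We identify it with $D[s^{\pm1}]$.

Write $p\mapsto\hat p$ for the action of the functor $-\otimes_R\hat V$ on maps. It is additive and multiplicative, and setting $s=1$ shows that it is injective. For $e\in E$, $y\in N$ and $a\in R$, the maps $\hat e$, $\hat y$ and $\hat a$ are Laurent polynomials in $s$ with coefficients in $D$, $V$ and $\End_D(V)$, respectively. For $x\in M$, fix $y\neq0$. The identity $\hat y\cdot\hat x(v)=\widehat{yx}\,(v)$ bounds the exponents occurring in $\hat x(v)$ independently of $v\in V$. So $\hat x$ is a Laurent polynomial with coefficients in $V^*=\Hom_D(V,D)$.

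Define $d^+(p)$ and $d^-(p)$ to be the highest and lowest exponents in $\hat p$. On $R$ these are the given functions, because $R$ acts faithfully on $V$. Properties $(1)$ and $(2)$ are clear, and $(3)$ holds on $R$. The pairings
$$
D\times D\to D\ ,\quad D\times V^*\to V^*,\quad V\times D\to V\ ,\quad V\times V^*\to\End_D(V)
$$
send pairs of nonzero elements to nonzero elements. This proves $(3)$ for the products $ee'$, $ex$, $ye$ and $yx$. The remaining cases $xa$, $ay$ and $xy$ follow, in this order, by taking degrees in the identities $y(xa)=(yx)a$, $\,(ay)x=a(yx)$ and $y(xy)=(yx)y$.
\end{proof}

The width $w=d^+-d^-$ is now defined on nonzero elements of all four kinds. It is nonnegative and additive on products. We call $p$ \emph{homogeneous} of degree $i$ if $d^+(p)=d^-(p)=i$. Since $w(u)+w(u^{-1})=w(1)=0$ for a unit $u$, we see that
\begin{equation}\label{units}
\text{every unit of } E \text{ is homogeneous.}
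\end{equation}

Let $M^\hh$, $N^\hh$ and $E^\hh$ be the spans of the homogeneous elements. By $(2)$ and $(3)$, the homogeneous elements of a given degree form, together with $0$, a $k$-submodule. By $(2)$, a nonempty sum of homogeneous elements of distinct degrees is nonzero, and its values of $d^\pm$ are the extreme degrees of the summands. So the three spans are graded, compatibly with all products. In particular, each nonzero element $p$ of one of them has a top component $p_+$, and $(pp')_+=p_+p'_+$ for such elements.

\subsection{Graded endomorphism rings}
The next result is a noncommutative relative of Gauss's lemma. The choice of an element of minimal width follows McCoy's argument on zero divisors in polynomial rings \cite{M}.

\begin{proposition}\label{Gauss}
If $R$ has cancellation and $E=E^\hh$, then $M=M^\hh$ and $N=N^\hh$.
\end{proposition}

\begin{proof}
\emph{Step 1: $M$ and $N$ contain homogeneous elements.} Choose $0\neq\xi\in M$ of minimal width and any $0\ne y\in N$, and put $e:=(\xi y)_+\in E$. Given $0\ne x\in M$, put $a:=(yx)_+$ and $\delta:=d^+(\xi yx)$. The identity
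$$
ex-\xi a=(e-\xi y)\,x+\xi\,(yx-a)
$$
shows that $d^+(ex-\xi a)<\delta$. On the other hand, $d^-(ex)=\delta-w(x)$ and $d^-(\xi a)=\delta-w(\xi)\ge\delta-w(x)$. So $ex-\xi a$ is zero or has smaller width than $x$.

For $x=\xi$ this gives $e\xi\in\xi R$. By induction on the width, every $x\in M$ then satisfies $e^lx\in\xi R$ for all large $l$. Applying this to the $x_i$ in \eqref{db}, we get $e^l=\xi\eta$ for some $\eta\in N$. Since $e^l$ is nonzero of width $0$, both $\xi$ and $\eta$ are homogeneous.

\emph{Step 2: $M=M^\hh$.} Suppose not, and choose $x\in M\setminus M^\hh$ of minimal width. The additive group
$$
\mathfrak a:=\{f\in E\ :\ fx\in M^\hh\}
$$
contains $M^\hh N$, since $M^\hh Nx\subseteq M^\hh R=M^\hh$. Let $0\ne f\in\mathfrak a$ and $\delta:=d^+(fx)$. The element
$$
f_+x-(fx)_+=(f_+-f)\,x+\bigl(fx-(fx)_+\bigr)
$$
has $d^+<\delta$, by the right-hand side, and $d^-\ge\delta-w(x)$, by the left-hand side. By the choice of $x$ it lies in $M^\hh$, so $f_+\in\mathfrak a$. Repeating the argument with $f-f_+$, we see that $\mathfrak a$ is spanned by homogeneous elements.

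Consider the homogeneous elements $c:=\eta\xi\in R$ and $\zeta:=(x\eta)_+\,\xi\in M$. For homogeneous $f\in\mathfrak a$ we have
$$
f\zeta=(fx\eta)_+\,\xi=(fx)_+\,\eta\,\xi\ \in\ M^\hh c\ .
$$
Hence $M^\hh N\zeta\subseteq M^\hh c$. The nonzero two-sided ideal $J:=NM^\hh$ of $R$ therefore satisfies $J\,(y_i\zeta)\subseteq Jc$ for every $i$. By cancellation, $y_i\zeta\in Rc$. By \eqref{db}, $\zeta=x'c$ for some $x'\in M$, and $x'$ is homogeneous because $w$ is additive. Finally,
$$
(x-x')\,c=\bigl(x\eta-(x\eta)_+\bigr)\,\xi\ ,
$$
so $w(x-x')<w(x\eta)=w(x)$. Thus $x-x'\in M^\hh$, whence $x\in M^\hh$, a contradiction.

\emph{Step 3: $N=N^\hh$.} Since $M$ is a f.~g. graded $R$-module, $N$ is spanned by maps $y\neq0$ that shift degrees by a constant. For such a map, $w(y)=w(y\xi)=0$.
\end{proof}

\subsection{Descent to the trivial subgroup}
We can now prove Theorem~\ref{MTh}. The subgroup $K$ constructed in Step~1 is the controller of a right ideal, a standard notion for group rings (cf. \cite{P}).

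\begin{proof}[Proof of Theorem~\ref{MTh}]
Put $N=\Hom_A(M,A)$ and $E=\End_A(M)$. As we have seen, $yx\neq0$ for all nonzero $x\in M$ and $y\in N$. Choose nonzero $m\in M$ and $\nu\in N$ with $\ell(\nu m)$ minimal. Multiplying $m$ by some $\bar g$, we may assume that $1\in\supp(\nu m)$. The map $\nu$ is an isomorphism of $M$ onto the right ideal $\nu M$.

\emph{Step 1: the smallest subgroup over which $\nu M$ is defined.} Say that a subgroup $L\subseteq G$ \emph{controls} $\nu M$ if $\pi_L(\nu M)\subseteq\nu M$. Every $a\in A$ equals $\sum\pi_L(a\bar g^{-1})\,\bar g$, summed over representatives of the cosets $Lg$. It follows that $L$ controls $\nu M$ if and only if $\nu M$ is generated by elements of $A_L$. In that case, with $M_L:=\{x\in M:\nu x\in A_L\}$, we have
\begin{equation}\label{ind}
M=\bigoplus_{Lg}M_L\,\bar g\ \cong\ M_L\otimes_{A_L}A\ .
\end{equation}
We also write $\pi_L$ for the projection $M\to M_L$, so that $\nu\,\pi_L(x)=\pi_L(\nu x)$.

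Since $\pi_L\pi_{L'}=\pi_{L\cap L'}$ and supports are finite, the intersection $K$ of all controlling subgroups controls $\nu M$. Choose nonzero generators $m_1,\dots,m_r$ of $M$ lying in $M_K$. The supports of the $\nu m_i$ generate a controlling subgroup contained in $K$, so $K$ is finitely generated. Moreover, $\nu\,\pi_K(m)=\pi_K(\nu m)\ne0$, so the minimality of $\ell(\nu m)$ gives $m\in M_K$.

Every subgroup $L\supseteq K$ controls $\nu M$. The $A_L$-module $M_L$ is generated by the $m_i$. It is projective, being a direct summand of $M$, which is projective over $A_L$. By \eqref{ind}, its dual $N_L$ and its endomorphism ring $E_L$ embed in $N$ and $E$, compatibly with products, and $\nu\in N_L$. So Proposition~\ref{deg} applies to $M_L$ for the grading of $A_L$ given by any homomorphism $L\to\Z$.

If $K=1$, then $\nu M_K$ is a nonzero f.~g. projective ideal of $k$, hence invertible, and \eqref{ind} proves the theorem. We assume $K\neq1$ and derive a contradiction.

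\emph{Step 2: there is a nonzero homomorphism $\psi:K\to\Z$ for which $E_K=E_K^\hh$.} For $u\in E$, put $u_K:=\pi_K\circ u|_{M_K}$. This defines a $k$-linear surjection $E\to E_K$. So $E_K$ is spanned by the $u_K$ with $u\in\mathcal U$, where $\mathcal U$ is the set of units $u$ of $E$ with $u_K\neq0$. For $u\in\mathcal U$, the finite set $S(u):=\bigcup_i\supp(\nu um_i)$ meets $K$.

For a finite subset $F\subseteq\mathcal U$, let $L=L(F)$ be the f.~g. subgroup generated by $K$ and the sets $S(u)$, $u\in F$. Each $u\in F$ preserves every summand in \eqref{ind}, and hence restricts to a unit of $E_L$. Grade $A_L$ by an arbitrary homomorphism $\chi:L\to\Z$. By \eqref{units}, there is an integer $\delta(u)$ such that
\begin{equation}\label{shift}
d^\pm(\nu ux)=d^\pm(\nu x)+\delta(u)\quad\text{for all } 0\ne x\in M_L\ .
\end{equation}
Suppose that $\chi$ vanishes on $K$. Taking $x=m_i$ in \eqref{shift}, we find that $\chi$ has the constant value $\delta(u)$ on $S(u)$. Since $S(u)$ meets $K$, this value is $0$. Hence $\chi=0$.

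The restriction map $\Hom(L(F),\Q)\to\Hom(K,\Q)$ is therefore injective, and its image $W_F$ is nonzero by \eqref{li}. We have $W_{F\cup F'}\subseteq W_F\cap W_{F'}$, and $\Hom(K,\Q)$ is finite-dimensional. So a subspace $W_F$ of least dimension is contained in all the others. Choose a nonzero $\psi:K\to\Z$ in it.

Let $u\in\mathcal U$. Some positive multiple of $\psi$ extends to a homomorphism $\chi:L(\{u\})\to\Z$. For the grading given by $\chi$, formula \eqref{shift} yields
$$
w(\nu u_Km)=w\bigl(\pi_K(\nu um)\bigr)\ \le\ w(\nu um)=w(\nu m)\ .
$$
The two outer terms are widths of nonzero elements of $A_K$, so the inequality between them also holds for the grading given by $\psi$. Proposition~\ref{deg}, applied to $M_K$ and $\psi$, now gives $w(u_K)=0$. Thus $E_K=E_K^\hh$.

\emph{Step 3: conclusion.} Grade $A_K$ by $\psi$. By Lemma~\ref{canc} and Proposition~\ref{Gauss}, $M_K=M_K^\hh$ and $N_K=N_K^\hh$. So $m$ and $\nu$ have top components $m_+\in M$ and $\nu_+\in N$, and $\nu_+m_+=(\nu m)_+$. By the minimality of $\ell(\nu m)$, the element $\nu m$ is homogeneous, and hence so is $\nu$. Therefore $\nu M_K$ is a graded right ideal of $A_K$. Writing $K_0:=\ker\psi$, we get
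$$
\pi_{K_0}(\nu M)=\pi_{K_0}(\nu M_K)\subseteq\nu M\ .
$$
So the proper subgroup $K_0$ of $K$ controls $\nu M$, which contradicts the definition of $K$.
\end{proof}

\section{Appendix: Examples}\label{S6}

In each row of the table below, $\Pic(A)=\Out(A)$ by Theorem~\ref{Pic}, and the last two columns give the kernel and the quotient in \eqref{out}. Here $k$ is an arbitrary field and $\Sigma_g$ is a closed orientable surface of genus $g\ge1$, whose fundamental group is bi-orderable. The matrix $\bq$ is called generic if the $q_{ij}$ with $i<j$ are multiplicatively independent. For $k=\CC$ and $q$ of infinite order, the first row is the result of \cite{BRT}, and the fourth is covered by \cite{T}.

\begin{center}
\small
\setlength{\extrarowheight}{4pt}
\begin{tabular}{|l|l|l|}
\hline
Algebra $A$ & Kernel & Quotient\\
\hline
$A_q$, $\ q^2\ne1$ & $(k^*/q^\Z)^2$ & $\SL_2(\Z)$\\
\hline
$A_q$, $\ q^2=1$ & $(k^*/q^\Z)^2$ & $\GL_2(\Z)$\\
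\hline
$A_q$ over $\Z[q^{\pm1}]$ & $(\Z/2)^2$ & $\SL_2(\Z)$\\
\hline
$A_q^{\otimes r}$, $\ q$ of infinite order & $(k^*/q^\Z)^{2r}$ & $\Symp_{2r}(\Z)$\\
\hline
$A_q^{\otimes r}$, $\ q$ of order $l$ & $(k^*/q^\Z)^{2r}$ & preimage of $\Symp_{2r}(\Z/l)$ in $\GL_{2r}(\Z)$\\
\hline
$A_\bq$, $\ \bq$ generic, $n\ge3$ & $(k^*)^n/\Lambda$ & $\{\pm1\}$\\
\hline
$k[\pi_1\Sigma_g]$ & $(k^*)^{2g}$ & $\Out(\pi_1\Sigma_g)$\\
\hline
$\Z G$, $\ G$ locally indicable & $\Hom(G,\{\pm1\})$ & $\Out(G)$\\
\hline
\end{tabular}
\end{center}

\end{document}
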